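\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{Unimodality of independent set sequences in graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The numbers of independent sets of each size in a large forest were recently shown to form a unimodal sequence.
We determine what remains of this theorem for graphs of bounded tree-width.
Unimodality fails: there are arbitrarily large counterexamples that are connected and bipartite, with tree-width at most $17$ and maximum degree at most $26$.
However, it fails only by a factor that does not depend on the number of vertices.
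The sequence of every graph of tree-width $w$ lies within a factor $2^{O(w^2)}$ of a unimodal one, and the order $w^2$ of the exponent is best possible.
The proofs combine recursions along tree decompositions with local estimates for the size of a random independent set.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple.
A set of vertices of a graph $G$ is \emph{independent} if it spans no edge.
We write $i_k=i_k(G)$ for the number of independent sets of size $k$, and $\alpha$ for the largest size of an independent set.
The \emph{independent set sequence} $(i_0,\dots,i_\alpha)$ is \emph{unimodal} if $i_0\le\dots\le i_m\ge\dots\ge i_\alpha$ for some $m$.

To measure the distance from unimodality, we define the \emph{valley depth} of $G$ by
\begin{equation*}
    \kappa(G)=\max_{0\le k_1\le j\le k_2\le\alpha}\frac{\min\{i_{k_1},i_{k_2}\}}{i_j}.
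\end{equation*}
Thus $\kappa(G)=1$ exactly when the sequence is unimodal.
In general, $\kappa(G)$ is the least $K$ such that $i_j\le u_j\le Ki_j$ for some unimodal sequence $(u_j)$, as one sees by taking $u_j=\min\{\max_{k\le j}i_k,\max_{k\ge j}i_k\}$.

Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} showed in 1987 that the terms $i_1,\dots,i_\alpha$ can appear in any relative order, and they asked whether the sequence of a forest is always unimodal.
The wider problem is to decide which structural restrictions force unimodality.
Being claw-free does \cite{Ham,CS}.
Levit and Mandrescu \cite{LM} conjectured that being bipartite does too, and this was disproved by Bhattacharyya and Kahn \cite{BK}.
In 2026, Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ} proved unimodality for all sufficiently large forests.
Li, Vallier and Zhang \cite{LVZ}, building on a manuscript of Zhang and Li, have since announced a computer-assisted proof for all forests.
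Levit \cite{Levit} strengthened the theorem of \cite{FLNYZ}, and asked which extensions of the class of forests retain his stronger property.

Forests are the graphs of tree-width at most one, so the graphs of bounded tree-width are the natural next class.
As far as we know, it has been open whether the theorem of \cite{FLNYZ} extends to them.
The examples of \cite{BK} do not decide this, since their tree-width is linear in their order.
Nor is it enough to pad a fixed counterexample: at bounded tree-width, the size of a random independent set has at least linear variance, and this noise smooths out valleys of bounded width.
Our first result shows that the theorem does not extend.

\begin{theorem}\label{thm:counter}
    There are arbitrarily large connected bipartite graphs, of tree-width at most $17$ and maximum degree at most $26$, whose independent set sequence is not unimodal.
\end{theorem}

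Our second result says that an approximate version does extend.
It holds for graphs of every order and with no restriction on the degrees.

\begin{theorem}\label{thm:upper}
    There is an absolute constant $C$ such that, for every $w\ge1$, every graph $G$ of tree-width at most $w$ satisfies $\kappa(G)\le 2^{Cw^2}$.
\end{theorem}

A separator of $w$ vertices changes counts by a factor of about $2^w$, so one might expect a linear exponent.
The quadratic exponent is nevertheless correct.

\begin{theorem}\label{thm:lower}
    For every sufficiently large $w$ there are arbitrarily large connected bipartite graphs $G$, of tree-width at most $w$ and maximum degree at most $2w$, with $\kappa(G)\ge 2^{w^2/4000}$.
\end{theorem}

Graphs that exclude a fixed planar minor have bounded tree-width \cite{RS}.
Hence we obtain:

\begin{corollary}\label{cor:main}
    As $w\to\infty$, the supremum of $\kappa(G)$ over the graphs of tree-width at most $w$ is $2^{\Theta(w^2)}$.
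    The valley depth is bounded on every class of graphs that excludes a planar minor.
\end{corollary}

The following table places these results among the earlier ones.

\begin{center}
    \begin{tabular}{lll}
        \toprule
        \textit{Family} & \textit{Valley depth} & \textit{Reference}\\
        \midrule
        Claw-free graphs & $1$ & \cite{Ham}\\
        Large forests & $1$ & \cite{FLNYZ}\\
        Large graphs of tree-width at most $17$ & bounded, not always $1$ & Theorems \ref{thm:counter} and \ref{thm:upper}\\
        Graphs of tree-width at most $w$ & $2^{\Theta(w^2)}$ in the worst case & Theorems \ref{thm:upper} and \ref{thm:lower}\\
        Bipartite graphs & unbounded & \cite{BK}\\
        \bottomrule
    \end{tabular}
\end{center}

Let us indicate the origin of some ingredients.
As in \cite{BK}, our examples have two equally likely phases with different typical sizes.
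We keep these phases apart at bounded tree-width by simulating the Widom--Rowlinson model \cite{WR} on a tree, and we analyse it with the martingale of Kesten and Stigum \cite{KS}, familiar from broadcasting on trees \cite{EKPS}.
For Theorem~\ref{thm:upper} we use the hard-core model, as do \cite{FLNYZ} for forests and \cite{JPSS} for bounded degrees.
Both papers rest on a central limit theorem, which is false in our setting (see Subsection~\ref{subs:counter}).
Conditioning on the complement of a colour class is a classical device \cite{DT,FLNYZ}, and so is counting extensions of independent sets \cite{BG}.
Exchanging two independent sets along a sequence of separators is the idea behind canonical paths, see for instance \cite{DGM}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} collects facts on generating functions, tree decompositions and limit laws.
In Section~\ref{sec:counting} we construct our examples and derive their counting recursions, and we prove an exchange inequality for general graphs of bounded tree-width.
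Section~\ref{sec:asymp} analyses the examples and proves Theorems~\ref{thm:counter} and~\ref{thm:lower}.
Section~\ref{sec:local} proves Theorem~\ref{thm:upper}.
Section~\ref{sec:remarks} lists some questions that we leave open.

\section{Preliminaries}\label{sec:prel}

Throughout, $G=(V,E)$ has $n\ge1$ vertices and a tree decomposition whose bags have at most $b$ vertices, where $b\ge2$.
Such a graph is $b$-colourable and has fewer than $bn$ edges.
The letter $C$ denotes absolute constants that may change from line to line.
We write $x\lesssim y$, or $y\gtrsim x$, if $x\le 2^{Cb}y$.

\subsection{Generating functions}\label{subs:gf}

For $P\subseteq V$, let $Z_P(x)=\sum_I x^{|I|}$, where $I$ runs over the independent subsets of $P$.
For $D\subseteq P$ and $x>0$ we have
\begin{equation}\label{eq:delete}
    Z_{P\setminus D}(x)\le Z_P(x)\le(1+x)^{|D|}Z_{P\setminus D}(x).
\end{equation}
The \emph{hard-core measure} $\mu_P$ with activity $\lambda$ gives each independent $I\subseteq P$ the probability $\lambda^{|I|}/Z_P(\lambda)$.
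\emph{We always assume that $0<\lambda\le4$.}
Then each vertex is absent from $I$ with probability at least $1/5$, conditionally on the status of any other vertices.

Let $m(P)$, $v(P)$ and $\varphi_P(t)$ be the mean, the variance and the characteristic function of $|I|$ under $\mu_P$.
Unless stated otherwise, $I$ has law $\mu_V$, and we put $X=|I|$, $\sigma^2=v(V)$ and $\varphi=\varphi_V$.
Every result stated for $G$ applies to its induced subgraphs as well.

\begin{lemma}\label{lem:isolate}
    Let $P$ and $\partial$ be disjoint vertex sets such that all neighbours of $P$ lie in $P\cup\partial$.
    \begin{enumerate}[(a)]
        \item The event $I\cap\partial=\emptyset$ has probability at least $5^{-|\partial|}$. On this event, given $I\setminus P$, the set $I\cap P$ has law $\mu_P$.
        \item For every independent $A\subseteq P$ we have $\Prob(I\cap P=A)\le5^{|\partial|}\mu_P(A)$.
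    \end{enumerate}
\end{lemma}

\begin{proof}
    Part (a) is immediate.
    For (b), put $Q=V\setminus(P\cup\partial)$.
    By \eqref{eq:delete}, the sets with $I\cap P=A$ have total weight at most $\lambda^{|A|}5^{|\partial|}Z_Q(\lambda)$, whereas $Z_V(\lambda)\ge Z_P(\lambda)Z_Q(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
    The following statements hold.
    \begin{enumerate}[(a)]
        \item If $n\ge2br^2$, then $i_r\ge\frac12\binom nr$.
        \item $\sigma^2\ge\E X/(5b)\gtrsim\lambda n$.
        \item If $\sigma\ge1$, then $1-|\varphi(t)|\gtrsim t^2$ for $|t|\le\pi$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For $r\ge2$, at most $bn\binom{n-2}{r-2}=\frac{br(r-1)}{n-1}\binom nr$ sets of size $r$ contain an edge. This gives (a).

    Let $A$ be a fixed independent set, and let $F$ count the vertices of $A$ with no neighbour in $I$.
    Given $I\setminus A$, the variable $|I\cap A|$ is binomial with parameters $F$ and $p=\lambda/(1+\lambda)$.
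    Hence $\sigma^2\ge p(1-p)\E F\ge\E|I\cap A|/5$, and summing over $b$ colour classes gives the first inequality of (b).
    At least $n/2$ vertices have degree at most $4b$, so we can choose $A$ to consist of at least $n/(2b)$ such vertices.
    Then $\E F\ge5^{-4b}|A|$, and $\E X\ge p\,\E F\gtrsim\lambda n$.

    For (c), keep this $A$ and let $\varrho=|1-p+pe^{it}|\le\exp(-\lambda t^2/125)$.
    By convexity,
    \begin{equation*}
        |\varphi(t)|\le\E\varrho^F\le1-\frac{\E F}{|A|}\bigl(1-\varrho^{|A|}\bigr)\le1-5^{-4b}\bigl(1-e^{-\lambda|A|t^2/125}\bigr).
    \end{equation*}
    Since $X$ is stochastically dominated by a binomial variable with parameters $n$ and $p$, we have $1\le\E X^2\le\lambda n+(\lambda n)^2$.
    So $\lambda|A|\ge1/(4b)$, and (c) follows.
\end{proof}

\subsection{Graph decompositions}\label{subs:decomp}

A function $f\ge0$ on the subsets of $V$ is \emph{additive} if $f(P\cup Q)=f(P)+f(Q)$ whenever $P$ and $Q$ are disjoint and no edge joins them.
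The cardinality and the variance $v$ are examples.
The next lemma cuts $G$ into pieces on which $f$ is of a prescribed size.

\begin{lemma}\label{lem:partition}
    Let $f$ be additive and $\theta>0$.
    Then $V$ is the disjoint union of a set $S$ and of $M\ge1$ possibly empty \emph{pieces} $P_1,\dots,P_M$ with the following properties.
    \begin{enumerate}[(a)]
        \item $|S|\le b(M-1)$, and there are sets $\partial_i\subseteq S$ with $|\partial_i|\le3b$ such that all neighbours of $P_i$ lie in $P_i\cup\partial_i$.
        \item Each $P_i$ contains a set $D_i$ with $|D_i|\le b$ and $f(P_i\setminus D_i)<2\theta$.
        \item If $M\ge2$, then at least $M/2$ pieces are \emph{heavy}, which means that $f(P_i)\ge\theta$.
        \item For $0\le r\le M$ there is a partition $V=L_r\cup C_r\cup R_r$ with no edge between $L_r$ and $R_r$, and with $|C_r|\le b(1+\log_2M)$.
        We have $R_0=L_M=V$, $P_i\subseteq L_r$ for $i\le r$, and $P_i\subseteq R_r$ for $i>r$.
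        The partitions for $r-1$ and $r$ agree outside $P_r\cup\partial_r$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    After duplicating bags, we may assume that the decomposition tree is rooted and that each node has at most two children.
    For a subtree $T$, let $P(T)$ be the set of vertices all of whose bags lie in $T$.
    We cut edges of the tree, working from the leaves to the root.
    When we reach a node $x$, let $T_x$ consist of $x$ and the descendants still connected to it.
    We cut the edge above $x$ if $f(P(T_x))\ge\theta$, or if two cut edges hang from $T_x$.

    Let $T_1,\dots,T_M$ be the resulting parts, and let $P_i=P(T_i)$.
    The \emph{separator} of a cut edge is the intersection of the bags at its ends.
    Let $S$ be the union of all separators, and $\partial_i$ the union of those incident with $T_i$.
    If the edge above a non-root node $x$ is not cut, at most one cut edge hangs from $T_x$.
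    So the parts form a rooted tree $T^*$ in which each node has at most two children, and (a) follows.

    Let $D_i$ be the intersection of $P_i$ with the top bag of $T_i$.
    Then $P_i\setminus D_i$ is the union of at most two non-adjacent sets $P(T_y)$, each with $f(P(T_y))<\theta$.
    This gives (b).
    A part that is not heavy is the root of $T^*$ or has two children.
    For $M\ge2$, the number of such parts is at most the number of leaves of $T^*$, and all leaves are heavy.
    This gives (c).

    Number the parts in preorder, visiting the smaller subtree first.
    By induction, at most $1+\log_2M$ edges of $T^*$ leave any initial segment.
    Indeed, the edge from the root to the larger subtree counts only while we are at the root or in the smaller subtree, and the latter has at most $M/2$ nodes.
    Now (d) holds with $L_r$ the set of vertices all of whose bags lie in $T_1,\dots,T_r$, and $R_r$ the set of those all of whose bags lie in $T_{r+1},\dots,T_M$.
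\end{proof}

We call this an \emph{$(f,\theta)$-partition}.
Given $I\cap S$, the sets $I\cap P_i$ are independent random sets.
So Lemma~\ref{lem:isolate}(a) and the law of total variance give, for every such partition,
\begin{equation}\label{eq:varsum}
    \sigma^2\ge5^{-3b}\sum_{i=1}^Mv(P_i).
\end{equation}

\subsection{Limit laws and sunflowers}\label{subs:tools}

We use three classical results, besides the Azuma--Hoeffding inequality.

First, call a real distribution \emph{unimodal} if its distribution function is convex to the left of some point and concave to the right of it.
Weak limits of unimodal distributions are unimodal.
By Khinchin's theorem, a symmetric unimodal variable $Y$ is distributed as $UY'$, where $U$ is uniform on $[0,1]$ and independent of $Y'$ (see \cite[Chapter 1]{DJ} for both facts).
Such a variable therefore satisfies
\begin{equation}\label{eq:khinchin}
    (\E|Y|)^2=\tfrac14(\E|Y'|)^2\le\tfrac14\E Y'^2=\tfrac34\E Y^2.
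\end{equation}

Second, let $W=\sum_iX_i$ be a finite sum of independent variables, with variance $\tau^2>0$, and let $\ell=\tau^{-3}\sum_i\E|X_i-\E X_i|^3$.
Then
\begin{equation}\label{eq:esseen}
    \bigl|\E e^{iu(W-\E W)/\tau}-e^{-u^2/2}\bigr|\le16\,\ell\,|u|^3e^{-u^2/3}\qquad\text{for }|u|\le1/(4\ell),
\end{equation}
and the distribution function of $(W-\E W)/\tau$ is within $C\ell$ of the standard normal one (the Berry--Esseen theorem).
See \cite[Chapter V]{Petrov}.

Third, the sunflower lemma \cite{ER} says that among more than $r!(p-1)^r$ distinct sets of size $r$, there are $p$ whose pairwise intersections all coincide.
Padding with private elements up to size $r=4b$ gives the following form.
Among any $N\ge1$ sets of size at most $3b$, not necessarily distinct, there are $p\ge N^{1/(4b)}/(4b)$ that can be written as $E_0\cup E_1,\dots,E_0\cup E_p$ with $E_0,\dots,E_p$ pairwise disjoint.

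\section{Counting along tree decompositions}\label{sec:counting}

\subsection{A family of tree-like graphs}\label{subs:family}

Fix $q\ge6$ and $h\ge1$, and take the complete binary tree of height $h$, with root $o$ at depth $0$.
The graph $G_{q,h}$ is built as follows.
\begin{itemize}
    \item Each node $u$ receives two sets $V_u^+$ and $V_u^-$ of $q$ vertices, except that $|V_u^-|=q+1$ if $u$ is a leaf.
    \item We add all edges between $V_u^+$ and $V_{u'}^-$ whenever $u$ and $u'$ are equal or adjacent.
    \item For each leaf $u$ we choose two vertices of $V_u^-$. To each of them we attach a pendant vertex, and to the second one we also attach a pendant path with two new vertices.
\end{itemize}
This graph is connected and bipartite, and its maximum degree is at most $4q+2$.

Its tree-width is at most $3q-1$.
To see this, give each internal node $u$ the bag $V_u^+\cup V_u^-$.
For each child $u'$ of $u$, attach to it the bag $V_u^+\cup V_u^-\cup V_{u'}^+$.
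If $u'$ is internal, continue with $V_u^+\cup V_{u'}^+\cup V_{u'}^-$ and then with the bag of $u'$.
If $u'$ is a leaf, attach instead the bags $V_u^+\cup V_{u'}^+\cup\{x\}$ for $x\in V_{u'}^-$, and cover the pendant paths by bags of size two.

Let $I$ be a uniformly random independent set of $G_{q,h}$, so that $\lambda=1$.
The \emph{state} $\omega_u$ of a node is $+1$ if $I$ meets $V_u^+$, is $-1$ if $I$ meets $V_u^-$, and is $0$ otherwise.
The only constraint on the states is that adjacent nodes do not have states $+1$ and $-1$.
Given the states, the restrictions of $I$ to the different nodes are independent, where pendant vertices count as part of their leaf.

Let $W_\omega(x)$ be the generating function of the possible restrictions to a node in state $\omega$.
At an internal node, $W_0=1$ and $W_{\pm1}=(1+x)^q-1$.
At a leaf, the four pendant vertices contribute $R(x)=(1+x)^2(1+2x)$.
Together with $V_u^-$, they induce $q-1$ isolated vertices, one edge and one path on four vertices, and the path contributes $(1+x)(1+3x)$.
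Hence at a leaf
\begin{equation*}
    W_0=R,\qquad W_{+1}=R\cdot\bigl((1+x)^q-1\bigr),\qquad W_{-1}=R\cdot\bigl((1+x)^{q-2}(1+3x)-1\bigr).
\end{equation*}
Put $z=2^q-1$.
At every node $W_{+1}(1)=W_{-1}(1)=zW_0(1)$, so the law of the states is invariant under a global change of sign.
The conditional mean sizes $W_\omega'(1)/W_\omega(1)$ are not symmetric: at a leaf, the mean for $+1$ exceeds the mean for $-1$ by $2^{q-2}/z$.
So, with $\beta=2^{q-3}/z>0$ and some constants $0\le\gamma_u\le q$,
\begin{equation}\label{eq:condmean}
    \E[X\mid\omega]=\mathrm{const}+\sum_u\gamma_u\omega_u^2+\beta\sum_{u\text{ leaf}}\omega_u.
\end{equation}

\begin{lemma}\label{lem:markov}
    Let $\varepsilon=4/(2^q+3)$, and reveal the states in breadth-first order.
    Given the earlier states, each state equals $0$ with probability at most $\varepsilon$.
    There are numbers $\zeta_k\in[1-\varepsilon,1]$ such that the following holds for a node $u$ at depth $k\ge1$ with parent $u^*$.
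    The conditional law of $\omega_u$ depends only on $\omega_{u^*}$.
    It is symmetric if $\omega_{u^*}=0$.
    Otherwise $\omega_u=\omega_{u^*}$ with probability $\zeta_k$, and $\omega_u=0$ with probability $1-\zeta_k$.
\end{lemma}

\begin{proof}
    An admissible assignment of states has probability proportional to $\prod_uz^{|\omega_u|}$.
    Let $A_l$ and $B_l$ be the total weights of the assignments on a tree of height $l$ whose root has state $0$ and $+1$, respectively.
    Decomposing at the root gives the system
    \begin{equation*}
        A_0=1,\qquad B_0=z,\qquad A_{l+1}=(A_l+2B_l)^2,\qquad B_{l+1}=z(A_l+B_l)^2.
    \end{equation*}
    In particular $A_l/B_l\le4/z$ for all $l$.
    Let $u$ have depth $k$, and put $a=A_{h-k}/B_{h-k}$.
    If $u=o$ or $\omega_{u^*}=0$, the states $0,+1,-1$ have relative weights $a,1,1$.
    Otherwise the states $0,\omega_{u^*}$ have relative weights $a,1$.
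    The lemma follows with $\zeta_k=1/(1+a)$, since $a/(1+a)\le4/(z+4)=\varepsilon$.
\end{proof}

\subsection{Exchanging independent sets}\label{subs:exchange}

We return to a general graph $G$.
Given an $(f,\theta)$-partition and independent sets $I$ and $J$, define
\begin{equation}\label{eq:hybrid}
    K_r=(I\cap L_r)\cup(J\cap R_r),\qquad K_r'=(J\cap L_r)\cup(I\cap R_r)\qquad(0\le r\le M).
\end{equation}
These sets are independent, $K_0=J$ and $K_M=I$, and $K_{r-1}$ agrees with $K_r$ outside $P_r\cup\partial_r$.
For fixed $r$, the four sets $K_r$, $K_r'$, $I\cap C_r$ and $J\cap C_r$ determine $(I,J)$, and their sizes add up to $|I|+|J|$.

\begin{lemma}\label{lem:exchange}
    There is an integer $s$ with $\log_2(2n)\le s\le Cb\log_2(2n)$ such that, for all $0\le k_1\le j\le k_2$,
    \begin{equation*}
        i_{k_1}i_{k_2}\le2^s\,i_j\max\{i_k:\ k_1+k_2-j-s\le k\le k_1+k_2-j\}.
    \end{equation*}
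\end{lemma}

\begin{proof}
    Use the partition for $f(P)=|P|$ and $\theta=1$.
    Then $M\le2n$ and $|P_r\cup\partial_r|\le5b$.
    Let $|J|=k_1$ and $|I|=k_2$, and take the first $r$ with $|K_r|\ge j$.
    Removing at most $5b$ vertices from $K_r$ leaves an independent set $K$ of size $j$.
    Also $0\le k_1+k_2-j-|K_r'|\le5b+2|C_r|$.
    The pair $(I,J)$ is determined by $K$ and $K_r'$, together with $r$, the removed vertices, $I\cap C_r$ and $J\cap C_r$.
    There are at most $(2n)^{Cb}$ choices for these extra data and for the size of $K_r'$.
\end{proof}

This shows that the sequence is monotone at both ends.

\begin{lemma}\label{lem:ends}
    Let $k^*$ be an index that maximises $2^ki_k$.
    If $n\ge2^{Cb}$ for a large enough $C$, then $i_{k-1}\le i_k$ for $1\le k\le\sqrt{n/(2b)}$, and $i_{k+1}\le i_k$ for $k\ge k^*$.
\end{lemma}

\begin{proof}
    In the first range, Lemma~\ref{lem:sparse}(a) gives $i_k\ge\frac12\binom nk\ge\binom n{k-1}\ge i_{k-1}$.
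    In particular $k^*\ge\lfloor\sqrt{n/(2b)}\rfloor$.

    Let $k\ge k^*$ and $r=10s$, with $s$ as in Lemma~\ref{lem:exchange}.
    Since $n\ge2^{Cb}$, we have $k\ge3br^2\ge20r$.
    Lemma~\ref{lem:exchange} for the indices $k^*\le k\le k+r$, together with $i_l\le2^{k^*-l}i_{k^*}$, gives $i_{k+r}\le4^s2^{-r}i_k$.

    Call an independent $k$-set \emph{rich} if at least $3k/4$ vertices can be added to it individually, and let $N$ be the number of rich sets.
    By Lemma~\ref{lem:sparse}(a), a rich set lies in at least $\frac12(3k/4-r)^r/r!$ independent sets of size $k+r$.
    Each of these has at most $(k+r)^r/r!$ subsets of size $k$.
    Therefore
    \begin{equation*}
        N\le2\,(3/2)^r\,i_{k+r}\le2\cdot4^s(3/4)^{10s}\,i_k\le2\cdot4^{-s}i_k\le i_k/n.
    \end{equation*}
    Counting extensions by one vertex gives $(k+1)i_{k+1}\le\frac34k\,i_k+nN\le(k+1)i_k$.
\end{proof}

\section{Asymptotic analysis. Proofs of Theorems \ref{thm:counter} and \ref{thm:lower}}\label{sec:asymp}

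In this section $G=G_{q,h}$ and $\lambda=1$.
Note that $\varepsilon\le4/67$, so that $2(1-\varepsilon)^2>7/4$.
Define
\begin{equation*}
    Y_k=\frac1{2^k\zeta_1\cdots\zeta_k}\sum_{u\text{ at depth }k}\omega_u,\qquad
    \Gamma_h=\beta\,2^h\zeta_1\cdots\zeta_h,\qquad
    \widehat X=\frac{X-\E X}{\Gamma_h}.
\end{equation*}
Each $Y_k$ is symmetric, and $Y_0=\omega_o$.

\begin{lemma}\label{lem:martingale}
    The sequence $(Y_k)_{0\le k\le h}$ is a martingale with the following properties.
    \begin{enumerate}[(a)]
        \item $\E(Y_h-Y_0)^2\le8\varepsilon/3$.
        \item $\Prob(|Y_h-Y_d|\ge y)\le2\exp\bigl(-\frac38y^2(7/4)^d\bigr)$ for $d\le h$ and $y>0$.
        \item For fixed $q$ and $h\to\infty$, we have $\Gamma_h\to\infty$ and $\E(\widehat X-Y_h)^2\to0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For $u$ at depth $k\ge1$, put $\xi_u=\omega_u-\zeta_k\omega_{u^*}$.
    By Lemma~\ref{lem:markov}, these are martingale differences in breadth-first order, with $|\xi_u|\le1$ and
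    $\E\xi_u^2\le\zeta_k(1-\zeta_k)+\Prob(\omega_{u^*}=0)\le2\varepsilon$.
    The increment $Y_k-Y_{k-1}$ is the sum of the $2^k$ variables $\xi_u/(2^k\zeta_1\cdots\zeta_k)$.
    The squares of their coefficients add up to at most $(4/7)^k$.
    Since $\sum_{k>d}(4/7)^k=\frac43(4/7)^d$, orthogonality gives (a), and the Azuma--Hoeffding inequality gives (b).

    For (c), note that $\Gamma_h^2\ge\beta^22^h(7/4)^h$.
    By conditional independence, $X-\E[X\mid\omega]$ has variance $O(q^22^h)$.
    In view of \eqref{eq:condmean}, it remains to prove the same bound for $\sum_u\gamma_u\omega_u^2$.
    By Lemma~\ref{lem:markov} we can write $\omega_u^2=c_k+\eta_k\omega_{u^*}^2+\xi_u'$, where $c_k$ and $\eta_k$ are constants, $|\eta_k|\le\varepsilon$, and the $\xi_u'$ are martingale differences bounded by $1$.
    At the root the middle term is absent.
    Substituting repeatedly gives $\sum_u\gamma_u\omega_u^2=\mathrm{const}+\sum_u\gamma_u'\xi_u'$ with $|\gamma_u'|\le q\sum_{l\ge0}(2\varepsilon)^l\le2q$.
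    The bound follows.
\end{proof}

\subsection{Failure of unimodality}\label{subs:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
    The graph $G_{6,h}$ has tree-width at most $17$ and maximum degree at most $26$.
    Suppose that its sequence is unimodal for infinitely many $h$.
    The variables $Y_h$ are bounded in $L^2$.
    So along a subsequence of these $h$, they converge in distribution to a symmetric variable $Y$, and $\Prob(\omega_o\ne0)$ converges to some $p\ge63/67>0.94$.

    If $U$ is uniform on $[0,1]$ and independent of $X$, then $\widehat X+U/\Gamma_h$ has a unimodal density.
    By Lemma~\ref{lem:martingale}(c) it also converges to $Y$, so $Y$ is unimodal.
    On the other hand, the martingale property and Lemma~\ref{lem:martingale}(a) give
    \begin{equation*}
        \E|Y_h|\ge\E[Y_0Y_h]=\Prob(\omega_o\ne0),\qquad\E Y_h^2\le\Prob(\omega_o\ne0)+\tfrac{32}{201}.
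    \end{equation*}
    By uniform integrability and Fatou's lemma, $\E|Y|\ge p$ and $\E Y^2\le p+0.16$.
    Hence
    \begin{equation*}
        \frac{(\E|Y|)^2}{\E Y^2}\ge\frac{p^2}{p+0.16}\ge\frac{0.94^2}{1.1}>\frac45,
    \end{equation*}
    which contradicts \eqref{eq:khinchin}.
    So the sequence of $G_{6,h}$ is not unimodal for any large $h$.
\end{proof}

\paragraph{Observation.}
Every subsequential limit of $\widehat X$ violates \eqref{eq:khinchin}.
So the size of a uniformly random independent set of $G_{6,h}$ is not asymptotically normal.

\subsection{Deep valleys}\label{subs:valleys}

For large $q$, the variable $\widehat X$ is usually close to $\pm1$.
We show that it is very unlikely to be close to $1/3$, because this would require of order $q$ nodes in state $0$ near the root, each at a cost $2^{-\Theta(q)}$.

\begin{lemma}\label{lem:digits}
    A sum of at most $m$ terms of the form $\pm2^k$, $k\in\mathbb Z$, is at distance at least $4^{-m}/12$ from $1/3$.
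\end{lemma}

\begin{proof}
    By merging or cancelling terms, we may assume that the exponents are distinct.
    For some $0\le l\le m$, neither $-2l-1$ nor $-2l-2$ is an exponent.
    The terms with larger exponents add up to a multiple of $4^{-l}$, which is at distance at least $4^{-l}/3$ from $1/3$.
    The remaining terms add up to less than $4^{-l}/4$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
    Let $q$ be large, and let $h$ be large in terms of $q$.
    Put $d=\lfloor q/2\rfloor$, $r=\lfloor q/100\rfloor$ and $y=4^{-3r-1}/48$.
    By Lemma~\ref{lem:markov} and a union bound, the probability that more than $r$ nodes of depth at most $d$ have state $0$ is at most
    \begin{equation*}
        (2^{d+1}\varepsilon)^{r+1}\le2^{-(q/3)(r+1)}\le2^{-q^2/300}.
    \end{equation*}
    Suppose that at most $r$ of these nodes have state $0$.
    We have
    \begin{equation*}
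        \zeta_1\cdots\zeta_d\,Y_d=\omega_o+\sum_{k=1}^d2^{-k}\sum_{u\text{ at depth }k}(\omega_u-\omega_{u^*}).
    \end{equation*}
    A difference $\omega_u-\omega_{u^*}$ vanishes unless exactly one of the two states is $0$, and then it equals $\pm1$.
    So the right-hand side has at most $3r+1$ non-zero terms.
    By Lemma~\ref{lem:digits}, it is at distance at least $4y$ from $1/3$.
    It lies in $[-1,1]$, so it differs from $Y_d$ by at most $(1-\varepsilon)^{-d}-1\le y$.
    Thus $|Y_d-1/3|\ge3y$.

    The quantity $y^2(7/4)^d$ grows exponentially with $q$.
    So Lemma~\ref{lem:martingale}(b) gives $\Prob(|Y_h-Y_d|\ge y)\le e^{-q^2}$, and by part (c) we may assume that $\Prob(|\widehat X-Y_h|\ge y)\le e^{-q^2}$.
    Altogether,
    \begin{equation*}
        \Prob(|\widehat X-1/3|\le y)\le2\cdot2^{-q^2/300}.
    \end{equation*}
    The corresponding range of $X$ contains at least $y\Gamma_h$ integers.
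    One of them, say $j$, satisfies $\Prob(X=j)\le2\cdot2^{-q^2/300}/(y\Gamma_h)$.

    By Lemma~\ref{lem:martingale}(a) and (c), and Chebyshev's inequality, each of the events $|\widehat X+1|\le1/3$ and $|\widehat X-1|\le1/3$ has probability at least $1/3$.
    Each corresponds to at most $\Gamma_h$ values of $X$.
    So there are $k_1<j<k_2$ such that $\Prob(X=k_1)$ and $\Prob(X=k_2)$ are at least $1/(3\Gamma_h)$.
    Consequently
    \begin{equation*}
        \kappa(G_{q,h})\ge\frac y6\,2^{q^2/300}\ge2^{q^2/400}.
    \end{equation*}
    The theorem follows on taking $q=\lfloor(w+1)/3\rfloor$.
\end{proof}

\section{Local estimates. Proof of Theorem \ref{thm:upper}}\label{sec:local}

Now $G$ is again an arbitrary graph as in Section~\ref{sec:prel}, and $0<\lambda\le4$.
We show that if $\sigma$ is large, then every point probability of $X$ is at most $2^{Cb^2}/\sigma$, and the point probability at a median is at least $2^{-Cb^2}/\sigma$.

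\subsection{Moments}

\begin{lemma}\label{lem:moments}
    Let $X'$ be an independent copy of $X$. Then $\E(X-\E X)^4\le\E(X-X')^4\lesssim(1+\sigma^2)^2$.
\end{lemma}

\begin{proof}
    The first inequality is Jensen's.
    For $P\subseteq V$ and $0<t\le1$, put
    \begin{equation*}
        \psi_P(t)=\log\frac{Z_P(\lambda e^t)Z_P(\lambda e^{-t})}{Z_P(\lambda)^2}=\log\E\cosh(t\Delta_P),
    \end{equation*}
    where $\Delta_P$ is the difference between the sizes of two independent samples from $\mu_P$.
    This is an additive function of $P$.
    By \eqref{eq:delete}, deleting one vertex changes it by less than $5$.
    We claim that for some $B\lesssim1$,
    \begin{equation}\label{eq:psi}
        \psi_V(t)\le11b+B\sigma^2t^2\qquad\text{for }t=1,\tfrac12,\tfrac14,\dots
    \end{equation}
    For $t=1$ we have $\psi_V(1)\le\log Z_V(e\lambda)\le e\lambda n\lesssim\sigma^2$, by Lemma~\ref{lem:sparse}(b).

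    Now let $t\le1/2$, and assume \eqref{eq:psi} for $2t$.
    If $\psi_V(t)\le11b$ or $4\psi_V(t)\le\psi_V(2t)$, then \eqref{eq:psi} holds for $t$.
    Assume that neither is the case, and take the partition for $f(P)=\psi_P(t)$ and $\theta=1$.
    Then
    \begin{equation*}
        \psi_V(t)\le M(2+5b)+5|S|\le11bM,\qquad
        \sum_i\psi_{P_i}(2t)\le\psi_V(2t)+5|S|\le49bM.
    \end{equation*}
    In particular $M\ge2$, and at least $M/4$ pieces $P$ satisfy both $\psi_P(t)\ge1$ and $\psi_P(2t)\le200b$.
    For such a piece, the bounds $\cosh x-1\le|x|\cosh x$ and $\cosh^2x\le\cosh2x$, with the Cauchy--Schwarz inequality, give
    \begin{equation*}
        1\le\bigl(\E\cosh(t\Delta_P)-1\bigr)^2\le2t^2v(P)\,e^{200b}.
    \end{equation*}
    By \eqref{eq:varsum} we get $\sigma^2t^2\gtrsim M\gtrsim\psi_V(t)$, with implied constants that do not involve $B$.
    This proves \eqref{eq:psi} if $B$ is large enough.

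    Finally, take the largest $t$ in \eqref{eq:psi} with $B\sigma^2t^2\le1$.
    Then $t^{-2}\lesssim1+\sigma^2$, and $\E(X-X')^4\le24\,t^{-4}e^{11b+1}$.
\end{proof}

\begin{lemma}\label{lem:pieces}
    For $\theta\ge1$, a $(v,\theta)$-partition satisfies
    \begin{equation*}
        v(P_i)\lesssim\theta,\qquad\E\bigl(|I\cap P_i|-m(P_i)\bigr)^4\lesssim\theta^2,\qquad\sigma\lesssim M\sqrt\theta.
    \end{equation*}
    If $M\ge2$, then also $M\theta\lesssim\sigma^2$.
\end{lemma}

\begin{proof}
    Lemma~\ref{lem:isolate}(b), applied inside $P_i$ with $\partial=D_i$, gives $\sqrt{v(P_i)}\le b+5^{b/2}\sqrt{2\theta}$.
    The second bound now follows from Lemma~\ref{lem:moments} for $P_i$ and Lemma~\ref{lem:isolate}(b) with $\partial=\partial_i$.
    The third follows from the triangle inequality in $L^2$, applied to $X=|I\cap S|+\sum_i|I\cap P_i|$.
    The last one follows from \eqref{eq:varsum} and Lemma~\ref{lem:partition}(c).
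\end{proof}

\subsection{Characteristic functions}

\begin{lemma}\label{lem:char}
    Assume that $\sigma\ge1$. Then
    \begin{enumerate}[(a)]
        \item $1-|\varphi(t)|\gtrsim\min\{1,\sigma^2t^2\}$ for $|t|\le\pi$;
        \item $\int_{-\pi}^\pi|\varphi(t)|\,dt\le2^{Cb^2}/\sigma$, and hence $\Prob(X=k)\le2^{Cb^2}/\sigma$ for every $k$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We have $|\varphi_P(t)|^2=\E\cos(t\Delta_P)\le1-v(P)t^2+t^4\E\Delta_P^4/24$.
    So by Lemma~\ref{lem:moments} there is $c_0\gtrsim1$ such that $1-|\varphi_P(t)|\ge v(P)t^2/4$ whenever $v(P)\ge1$ and $v(P)t^2\le c_0$.
    By Lemma~\ref{lem:pieces}, the pieces of any $(v,\theta)$-partition with $\theta\ge1$ satisfy $v(P_i)\le B\theta$, where $B\lesssim1$.
    Put $c_1=\min\{1,c_0/B\}$.

    Fix $0<|t|\le\pi$, and take the $(v,\theta)$-partition with $\theta=\max\{1,c_1/t^2\}$.
    Every piece with $v(P_i)\ge1$ satisfies
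    \begin{equation}\label{eq:piecechar}
        1-|\varphi_{P_i}(t)|\gtrsim v(P_i)t^2.
    \end{equation}
    Indeed, if $\theta>1$ then $v(P_i)t^2\le c_0$, and if $\theta=1$ then $v(P_i)\le B$ and Lemma~\ref{lem:sparse}(c) applies.
    In particular, heavy pieces satisfy $|\varphi_{P_i}(t)|\le1-2\delta$ for some $\delta\gtrsim1$.
    If $M=1$, then $P_1=V$ and (a) follows from \eqref{eq:piecechar}.
    If $M\ge2$, then there is a heavy piece, and Lemma~\ref{lem:isolate}(a) gives $1-|\varphi(t)|\ge5^{-3b}\cdot2\delta$.
    This proves (a).

    For (b) we show that, for some $\delta'\gtrsim1$,
    \begin{equation}\label{eq:stretched}
        |\varphi(t)|\le5^{3b}\exp\bigl(-\delta'(\sigma|t|)^{1/(4b)}\bigr).
    \end{equation}
    Since $\theta t^2\le\pi^2$, Lemma~\ref{lem:pieces} gives $M\gtrsim\sigma|t|$.
    So \eqref{eq:stretched} is trivial for $M=1$ if $\delta'$ is small enough.
    For $M\ge2$, the sunflower lemma provides $p\gtrsim(\sigma|t|)^{1/(4b)}$ heavy pieces, say $P_1,\dots,P_p$, such that $\partial_i=E_0\cup E_i$ with $E_0,\dots,E_p$ pairwise disjoint.

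    Let $J$ have law $\mu_{V\setminus E_0}$.
    Splitting each independent set according to its intersection $A$ with $E_0$, and using $Z_V(\lambda)\ge Z_{V\setminus E_0}(\lambda)$, we obtain
    \begin{equation*}
        |\varphi(t)|\le\sum_{A\subseteq E_0}\lambda^{|A|}\,\Bigl|\E\bigl[e^{it|J|}\,\mathbf 1\{J\text{ contains no neighbour of }A\}\bigr]\Bigr|.
    \end{equation*}
    Condition on $J$ outside $P_1\cup\dots\cup P_p$.
    The expectation then factorises over these pieces, and all factors have modulus at most $1$.
    If $J\cap E_i=\emptyset$, the factor of $P_i$ is the expectation under $\mu_{P_i}$ of $e^{it|J\cap P_i|}$ times the indicator of some event.
    If this event has probability $x$, the factor has modulus at most
    \begin{equation*}
        \min\{x,\ |\varphi_{P_i}(t)|+1-x\}\le\tfrac12\bigl(1+|\varphi_{P_i}(t)|\bigr)\le1-\delta.
    \end{equation*}
    As the $E_i$ are disjoint, the number of $i$ with $J\cap E_i=\emptyset$ stochastically dominates a binomial variable with parameters $p$ and $5^{-3b}$.
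    Hence $|\varphi(t)|\le5^{3b}\exp(-\delta\,5^{-3b}p)$, which gives \eqref{eq:stretched}.

    Integrating \eqref{eq:stretched} gives the bound $2\cdot5^{3b}(4b)!\,(\delta')^{-4b}/\sigma\le2^{Cb^2}/\sigma$.
    The bound on point probabilities follows by Fourier inversion.
\end{proof}

Although $X$ need not be close to normal, a union of many non-adjacent heavy pieces obeys a local limit theorem.
Let $g$ be the standard normal density.

\begin{lemma}\label{lem:llt}
    Let $\theta\ge1$, and let $Q$ be the union of $N$ heavy pieces of a $(v,\theta)$-partition, where $N\ge2^{Cb}$ for a large enough $C$.
    Let $W$ be the size of a sample from $\mu_Q$, and let $\tau^2=\Var W$.
    Then, for all integers $k$ and all $y>0$,
    \begin{equation*}
        \Bigl|\tau\,\Prob(W=k)-g\Bigl(\frac{k-\E W}\tau\Bigr)\Bigr|\lesssim N^{-1/2},\qquad
        \Prob(|W-\E W|>y\tau)\le2e^{-y^2/2}+2^{Cb}N^{-1/2}.
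    \end{equation*}
\end{lemma}

\begin{proof}
    The variable $W$ is a sum of $N$ independent terms, and $N\theta\le\tau^2\lesssim N\theta$.
    By Lemma~\ref{lem:moments}, the ratio $\ell$ of Subsection~\ref{subs:tools} satisfies $\ell\lesssim N^{-1/2}$.
    The second inequality is therefore a consequence of the Berry--Esseen theorem.

    For the first one we use Fourier inversion, with the variable $u=\tau t$.
    Choose $u_0\gtrsim\sqrt N$ with $u_0\le\min\{1/(4\ell),\pi\tau\}$.
    By \eqref{eq:esseen}, the range $|u|\le u_0$ contributes an error of at most $C\ell$.
    The Gaussian integral over $|u|>u_0$ is at most $2/u_0$.
    For $u_0/\tau\le|t|\le\pi$, each of the $N$ pieces has $v(P_i)t^2\gtrsim1$.
    So $|\varphi_{P_i}(t)|\le1-\delta$ for some $\delta\gtrsim1$, by Lemma~\ref{lem:char}(a).
    We apply this to $N-1$ pieces, and Lemma~\ref{lem:char}(b) to the last one.
    This range then contributes at most
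    \begin{equation*}
        (1-\delta)^{N-1}\,2^{Cb^2}\,\tau/\sqrt\theta\lesssim(1-\delta)^{N-1}\,2^{Cb^2}\sqrt N.
    \end{equation*}
    The right-hand side is at most $N^{-1/2}$ for $N$ as in the statement.
\end{proof}

\subsection{The probability of a median}

The next lemma is the main step.
We use the sets $K_r$ of \eqref{eq:hybrid} to get close to the target size, and we resample many isolated pieces to hit it exactly.
There are only $2^{O(b)}$ pieces, so the sets $C_r$ have $O(b^2)$ vertices.
This explains the exponent in Theorem~\ref{thm:upper}.

\begin{lemma}\label{lem:median}
    There is an absolute constant $A>0$ with the following property.
    If $\sigma^2\ge2^{Ab}$, and $j$ is an integer with $\Prob(X\ge j)\ge1/2$ and $\Prob(X\le j)\ge1/2$, then $\Prob(X=j)\ge2^{-Cb^2}/\sigma$.
\end{lemma}

\begin{proof}
    Until the last line of the proof, the implied constants do not depend on $A$.
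    Take the $(v,\theta)$-partition with $\theta=2^{-Ab}\sigma^2\ge1$.
    By Lemma~\ref{lem:pieces}, if $A$ is large enough then
    \begin{equation}\label{eq:M}
        2^{Ab/2}\lesssim M\lesssim2^{Ab}.
    \end{equation}
    So by the choice of $A$ we may assume that $M$ exceeds any given quantity of the form $2^{Cb}$.
    Choose $r^*$ such that the set $H_L$ of indices $i\le r^*$ of heavy pieces, and the set $H_R$ of indices $i>r^*$ of heavy pieces, each have at least $M/5$ elements.
    Put
    \begin{equation*}
        \rho=5^{-3b}/4,\qquad y=4\sqrt b,\qquad\eta=M^{1/3}\sqrt\theta.
    \end{equation*}

    \emph{Good sets.}
    Let $I$ and $J$ be independent samples from $\mu_V$.
    Let $Q_I$ be the union of the pieces $P_i$ with $i\in H_L$ and $I\cap\partial_i=\emptyset$, and let $N_I$ be the number of these pieces.
    Define $Q_J$ and $N_J$ in the same way from $J$ and $H_R$.
    The set $Q_I$ is determined by $I\cap S$.
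    Given $Q_I$ and $I\setminus Q_I$, the set $I\cap Q_I$ has law $\mu_{Q_I}$.
    Write $\tau_I^2=v(Q_I)$, and call $I$ \emph{good} if
    \begin{enumerate}[(i)]
        \item $|I|\ge j-3b$ and $N_I\ge\rho M/5$;
        \item $\bigl||I\cap Q_I|-m(Q_I)\bigr|\le y\tau_I$;
        \item $\bigl||I\cap P_i|-m(P_i)\bigr|\le\eta$ for all $i$.
    \end{enumerate}
    Define $\tau_J$ and goodness of $J$ likewise, with $|J|\le j$ in place of $|I|\ge j-3b$.

    Deleting $\partial_i$ from the sets of size at least $j$ shows that
    \begin{equation*}
        \Prob(|I|\ge j-3b,\ I\cap\partial_i=\emptyset)\ge5^{-3b}\,\Prob(X\ge j)\ge2\rho.
    \end{equation*}
    Averaging over $i\in H_L$ gives $\E\bigl[\mathbf 1\{|I|\ge j-3b\}\,N_I/|H_L|\bigr]\ge2\rho$.
    Hence (i) holds with probability at least $\rho$.
    By Lemma~\ref{lem:llt}, the probability that $N_I\ge\rho M/5$ and (ii) fails is at most $2e^{-8b}+2^{Cb}M^{-1/2}\le\rho/4$.
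    By Lemma~\ref{lem:pieces} and Markov's inequality, (iii) fails with probability at most $2^{Cb}M\theta^2/\eta^4=2^{Cb}M^{-1/3}\le\rho/4$.
    So $I$ is good with probability at least $\rho/2$.
    The same argument applies to $J$, because deleting vertices preserves the condition $|J|\le j$.

    \emph{Getting close to $j$.}
    Suppose that $I$ and $J$ are both good.
    Then $|K_0|\le j$ and $|K_M|\ge j-3b$, and by (iii) the sizes of consecutive sets $K_r$ differ by at most $2\eta+3b$.
    So for some $r$ we have
    \begin{equation}\label{eq:close}
        \bigl||K_r|-j\bigr|\le2\eta+3b\le\sqrt{\rho M\theta/5}\le\min\{\tau_I,\tau_J\}.
    \end{equation}

    \emph{Hitting $j$.}
    For $r\ge r^*$, let $\mathcal F_r$ be the $\sigma$-field generated by $J$, $Q_I$ and $I\setminus Q_I$, and put $(N,\tau)=(N_I,\tau_I)$.
    Since $Q_I\subseteq L_r$, the size $|K_r|$ is the sum of $|I\cap Q_I|$ and an $\mathcal F_r$-measurable integer.
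    For $r<r^*$ we have $Q_J\subseteq R_r$, and we make the same definitions with $I$ and $J$ interchanged.
    Consider the $\mathcal F_r$-measurable event
    \begin{equation*}
        \mathcal B_r=\Bigl\{N\ge\rho M/5,\ \ \bigl|\E\bigl[|K_r|\bigm|\mathcal F_r\bigr]-j\bigr|\le(y+1)\tau\Bigr\}.
    \end{equation*}
    By (i), (ii) and \eqref{eq:close}, some $\mathcal B_r$ occurs whenever $I$ and $J$ are both good.
    So we can fix an $r$ with $\Prob(\mathcal B_r)\ge\rho^2/(4(M+1))$.
    We have $g(y+1)\gtrsim1$, and $\tau\lesssim\sigma$ by \eqref{eq:varsum}.
    On $\mathcal B_r$, Lemma~\ref{lem:llt} therefore gives
    \begin{equation*}
        \Prob\bigl(|K_r|=j\bigm|\mathcal F_r\bigr)\ge\frac{g(y+1)-2^{Cb}M^{-1/2}}\tau\gtrsim\frac1\sigma.
    \end{equation*}
    Thus $\Prob(|K_r|=j)\gtrsim1/(M\sigma)$.

    Finally, the map $(I,J)\mapsto(K_r,K_r',I\cap C_r,J\cap C_r)$ is injective and preserves the total size.
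    Consequently
    \begin{equation*}
        \Prob(|K_r|=j)\le\frac{i_j\lambda^j\cdot Z_V(\lambda)\cdot(1+\lambda)^{2|C_r|}}{Z_V(\lambda)^2}\le5^{2|C_r|}\,\Prob(X=j).
    \end{equation*}
    By \eqref{eq:M} and Lemma~\ref{lem:partition}(d), both $M$ and $5^{2|C_r|}$ are at most $2^{Cb^2}$, where $C$ now depends on the absolute constant $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
    Put $b=w+1$, and let $0\le k_1\le j\le k_2\le\alpha$.
    We must show that $\min\{i_{k_1},i_{k_2}\}\le2^{Cb^2}i_j$.
    Let $A'$ be a large absolute constant.

    Suppose first that $n<2^{A'b}$, and let $m$ be an index that maximises $i_m$.
    We apply Lemma~\ref{lem:exchange} to $k_1\le j\le m$ if $j\le m$, and to $m\le j\le k_2$ otherwise.
    The maximum in that lemma is at most $i_m$.
    So $\min\{i_{k_1},i_{k_2}\}\le2^si_j$, where $s\le Cb^2$.

    Suppose now that $n\ge2^{A'b}$.
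    By Lemma~\ref{lem:ends}, we may assume that $\sqrt{n/(2b)}<j<k^*$.
    For $\lambda=4$, the definition of $k^*$ gives $\Prob(X=k^*-l)\le2^{-l}\,\Prob(X=k^*)$ for all $l\ge1$.
    Hence $\Prob(X\ge j)\ge\Prob(X\ge k^*)\ge1/2$.
    The probability $\Prob(X\ge j)$ is continuous in $\lambda$ and tends to $0$ as $\lambda\to0$.
    So we can choose $\lambda\in(0,4]$ with $\Prob(X\ge j)=1/2$.

    For this activity $\E X\ge j/2$, and Lemma~\ref{lem:sparse}(b) gives $\sigma^2\ge j/(10b)\ge2^{Ab}$ if $A'$ is large enough.
    Lemmas~\ref{lem:char}(b) and~\ref{lem:median} now show that
    \begin{equation*}
        i_k\lambda^k\le2^{Cb^2}\,i_j\lambda^j\qquad\text{for every }k.
    \end{equation*}
    We conclude by taking $k=k_1$ if $\lambda\le1$, and $k=k_2$ if $\lambda>1$.
\end{proof}

\section{Remarks and further research}\label{sec:remarks}

We have shown that bounded tree-width does not force the independent set sequence of a large graph to be unimodal, and we have determined the order of magnitude of the logarithm of the worst failure.
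We made no attempt to optimise the constants.
In particular, we do not know the smallest tree-width for which there are arbitrarily large counterexamples, nor whether the logarithm of the supremum in Corollary~\ref{cor:main}, divided by $w^2$, has a limit.

Theorem~\ref{thm:upper} bounds the depth of the valleys but not their number.
It would be interesting to know whether the number of local maxima is also bounded in terms of the tree-width.

Finally, the graphs $G_{q,h}$ contain $K_{3,3}$, while the proof of Theorem~\ref{thm:upper} uses separators of bounded size throughout.
So neither argument covers planar graphs of large tree-width.
We do not know whether the valley depth is bounded on the class of all planar graphs.

\end{document}
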